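# Non-normal symmetry loci in the moduli space of curves: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidalgo, Paulhus, Reyes-Carocca and Rojas gave four infinite families of non-normal symmetry loci in $\mathcal M_g$, and lists of all such loci for $g=2,3$. We prove one local lemma and use it to give a short proof for each family. The same lemma reduces genus two and three to counting subgroups by hand. It also shows that the stated lists omit loci with cusps: there are 3 and 11 non-normal loci, rather than 1 and 7.

## 1. Known results and new results

A *curve* is a compact Riemann surface of genus $g\ge2$. Two groups of automorphisms have the same *type* if an orientation-preserving homeomorphism conjugates one to the other. The curves carrying a group of a given type form an irreducible closed subvariety $Z\subset\mathcal M_g$, the *locus* of that type. It is written $\mathscr M_g(H,s,\theta)$ in [HPRR]. The dihedral group $D_n$ has order $2n$, and exponents in signatures denote repetition.

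We distinguish two closed subsets $\mathcal B(Z)\subset\mathcal N(Z)$ of $Z$:

- $\mathcal N(Z)$ is the set of non-normal points.
- $\mathcal B(Z)$ is the closure of the set of points where $Z$ has at least two analytic branches.

**Previous work.** González-Diez and Harvey [GH] described the normalisation of $Z$. It fails to be injective when a curve has two non-conjugate groups of the given type. Examples were found by González-Diez and Hidalgo, Cirre, Hidalgo, and Carvacho; see [Ci] and the introduction of [HPRR]. Beshaj [Be] found by computer algebra that the bielliptic locus in $\mathcal M_2$ is singular along the $D_4$ and $D_6$ loci.

The strongest results I know are the six theorems of [HPRR], and I know no other proofs of them. That paper does not single out one as its main theorem, so I treat all six. Theorem A covers its Theorems 3, 5, 6 and 7.

**Theorem A.**

**(a)** *For $g\ge2$, exactly one type of $C_2^2$ with signature $(0;2^{g+3})$ has a locus $Z$ consisting of hyperelliptic curves. This $g$-dimensional locus consists of the curves*
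$$y^2=\prod_{i=1}^{g+1}(x-a_i)(x-a_i^{-1}),\tag{1}$$
*with group generated by $(x,y)\mapsto(x,-y)$ and $(x,y)\mapsto(1/x,y/x^{g+1})$. Suppose $g+1=n\ell+\varepsilon$ with $n\ge2$ and $\varepsilon\in\{0,1\}$. Then every curve*
$$y^2=x^\varepsilon\prod_{j=1}^{\ell}(x^n-c_j)(x^n-c_j^{-1})\tag{2}$$
*lies in $\mathcal N(Z)$, and in $\mathcal B(Z)$ if $n$ is even. In both equations the right side is assumed squarefree.*

**(b)** *For odd $g\ge3$, there is exactly one type of $D_{2(g-1)}$ with signature $(0;2^5)$. Let $Z$ be its locus. A certain group $G$ of order $8(g-1)$ acts with signature $(0;2^3,4)$, and every curve with such an action lies in $\mathcal B(Z)$. If $g\equiv1\pmod4$, then $G\cong C_{2(g-1)}\rtimes C_2^2$.*

**(c)** *For odd $n\ge3$, the group $C_2\times C_{2n}$ acts in genus $(n-1)^2$ with signature $(0;2^2,n^{(n-1)/2},2n)$. The locus of any such action lies in $\mathcal B(Z)$, where $Z$ is the $(n-1)$-dimensional locus of a subgroup $C_{2n}$ with signature $(0;2^2,n^n)$.*

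**(d)** *For $k\ge2$ and $n\ge4$, all generalised Fermat curves of type $(k,n)$ lie in $\mathcal B(Z)$, where $Z$ is the locus of an action of $C_k^{n-1}$ with signature $(0;k^{k(n-1)})$. Here $g=1+\frac12k^{n-1}((n-1)(k-1)-2)$.*

*In particular, all these loci $Z$ are non-normal.*

In genus two and three, write $Z(G)$ for the locus whose general member has automorphism group $G$. In genus three we write $Z_h(G)$ instead when the general member is hyperelliptic. The group $G_{16}$ is that of a general quartic $z^4=x^4+ax^2y^2+y^4$.

**Theorem B.** *The non-normal loci in genus two and three are exactly the following.*

| $g$ | $Z$ | $\dim Z$ | $\mathcal B(Z)$ | $\mathcal N(Z)$ |
|---|---|---|---|---|
| 2 | $Z(C_2^2)$ | 2 | $Z(D_4)$ | $Z(D_4)\cup Z(D_6)$ |
| 2 | $Z(D_4)$ | 1 | $\emptyset$ | $y^2=x^6-1$ |
| 2 | $Z(D_6)$ | 1 | $\emptyset$ | $y^2=x^5-x$ |
| 3 | $Z_h(C_2^2)$ | 3 | $Z_h(C_2^3)$ | $Z_h(C_2^3)\cup Z_h(D_6)$ |
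| 3 | $Z_h(C_4)$ | 2 | $Z_h(C_2\times C_4)$ | $Z_h(C_2\times C_4)$ |
| 3 | $Z_h(C_2^3)$ | 2 | $Z_h(C_2\times D_4)$ | $Z_h(C_2\times D_4)$ |
| 3 | $Z_h(C_2\times C_4)$ | 1 | $\emptyset$ | $y^2=x^7-x$ |
| 3 | $Z_h(D_6)$ | 1 | $\emptyset$ | $y^2=x^8+14x^4+1$ |
| 3 | $Z_h(C_2\times D_4)$ | 1 | $\emptyset$ | $y^2=x^8+14x^4+1$ |
| 3 | $Z(C_2)$ | 4 | $Z(C_2^2)$ | $Z(C_2^2)\cup Z(S_3)$ |
| 3 | $Z(C_2^2)$ | 3 | $Z(D_4)$ | $Z(D_4)$ |
| 3 | $Z(D_4)$ | 2 | $Z(G_{16})$ | $Z(G_{16})\cup Z(S_4)$ |
| 3 | $Z(S_3)$ | 2 | $\emptyset$ | $Z(S_4)$ |
| 3 | $Z(S_4)$ | 1 | Klein quartic | Klein and Fermat quartics |

**What is new.** The proofs avoid the fibre-by-fibre stabiliser computations and the rotation numbers used in [HPRR]. They also make three corrections.

1. Theorems 1 and 2 of [HPRR] are false as printed, because a bijective normalisation need not be an isomorphism. They correctly describe the column $\mathcal B(Z)$. We prove both columns.
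2. The semidirect product clause of its Theorem 5 is false for $g\equiv3\pmod4$; see §5. The locus is still non-normal, by Theorem A(b).
3. The two subgroups used for its Theorem 3(b) are conjugate Sylow subgroups when $g\equiv2\pmod4$. The statement is still true, by Theorem A(a).

## 2. The local lemma

We use three standard facts.

**Teichmüller space** (see [GH]). The mapping class group acts holomorphically and properly discontinuously on $T_g$. The stabiliser of a point representing $X$ is $\operatorname{Aut}X$, and the tangent space there is $V=H^0(X,2K_X)^*$. Types are conjugacy classes of finite subgroups. A group with signature $(h;m_1,\dots,m_r)$ has as its fixed set a connected complex manifold of dimension $3h-3+r$, whose image is its locus.

**Full groups.** Call $H$ *full* if it is the whole automorphism group of the general curve of its locus. Every locus is the locus of a unique full type. By Singerman [Si], a group with signature $(0;m_1,\dots,m_r)$ is full if $r\ge5$, or if $r=4$ and the periods are not of the form $t,t,u,u$.

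**Generating vectors.** Actions with signature $(0;m_1,\dots,m_r)$ are given by tuples of generators of orders $m_i$ with product $1$. A braid move $(\dots,p,q,\dots)\mapsto(\dots,q,q^{-1}pq,\dots)$ does not change the action, up to equivariant orientation-preserving homeomorphism.

Part (1) below is the local form of the criterion of [GH]. The equivalence in (2) is familiar in invariant theory from work of Richardson; see [DR]. We prove both.

**Lemma.** *Let $H\le G=\operatorname{Aut}X$ be full, with locus $Z$ and normaliser $N=N_G(H)$.*

1. *The branches of $Z$ at $X$ correspond bijectively to the conjugacy classes of subgroups of $G$ of the same type as $H$.*
2. *If there is one class, then $Z$ is normal at $X$ if and only if restriction $\mathbb C[V]^G\to\mathbb C[V^H]^N$ is surjective. This holds if $N=G$.*
3. *If $N=H\ne G$, then $Z$ is not normal at $X$.*

*Proof.* Linearise the action of $G$ on $T_g$ near its fixed point. This identifies the germ of $\mathcal M_g$ at $X$ with that of $V/G$ at $0$. The germ of $Z$ is the union of the images of the subspaces $V^K$, for $K\le G$ of the type of $H$. Each image is irreducible. By fullness, a general vector of $V^K$ has stabiliser exactly $K$. So two images coincide precisely when the subgroups are conjugate. This proves (1).

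For the same reason, the finite map $V^H/N\to V/G$ is generically injective. Its source is normal, so it is the normalisation of its image. The image is a cone, and is therefore normal at $0$ exactly when this map is a closed embedding. If $N=G$, any invariant on $V^H$ can be extended to $V$ and averaged over $G$. This proves (2).

Suppose that $N=H$ and that $Z$ is normal at $X$. By (1) and (2), every linear form on $V^H$ extends to a $G$-invariant polynomial, and hence to a $G$-invariant linear form. Thus $\dim V^G\ge\dim V^H$. So $G$ fixes $V^H$ pointwise, and $G=H$. ∎

**Example.** Near $y^2=x^6+1$, use the slice $y^2=x^6+ax^4+bx^3+cx^2+1$. The invariants of $x\mapsto e^{\pi i/3}x$ and $x\mapsto1/x$ are generated by $ac$, $a^3+c^3$ and $b^2$. These are local coordinates on $\mathcal M_2$. The locus $Z(D_4)$ is the image of the line $a=c=t$, $b=0$, which is the cusp $(t^2,2t^3,0)$. This already contradicts Theorem 1 of [HPRR].

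## 3. Proof of Theorem A

The signatures of the groups $H$ and $G$ below are all full by Singerman's criterion. Since $\mathcal B(Z)$ and $\mathcal N(Z)$ are closed, it suffices to treat a general curve $X$ with the given $G$-action. We may therefore assume $\operatorname{Aut}X=G$.

### (a) Hyperelliptic curves

Let $\iota$ be the hyperelliptic involution and $W\subset\mathbb P^1$ its branch set. A group $H\cong C_2^2$ containing $\iota$ has signature $(0;2^{g+3})$, by Riemann–Hurwitz. The $2g+2$ fixed points of $\iota$ account for $g+1$ entries of its generating vector. The vector is thus $(\iota,\dots,\iota,s,s\iota^{g+1})$, so all such groups have the same type. Conversely, a group with this signature is full, so it contains $\iota$ if its locus is hyperelliptic.

Call an involution of $(\mathbb P^1,W)$ *free* if it fixes no point of $W$. Point stabilisers on $X$ are cyclic, so $H$ induces a free involution. Any free involution can be written $x\mapsto1/x$ with $\infty\notin W$, which gives equation (1) and the stated group. Hence the subgroups of our type correspond exactly to the free involutions.

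For the curves (2), the set $W$ is invariant under $D_n=\langle x\mapsto e^{2\pi i/n}x,\ x\mapsto1/x\rangle$. The preimage $G$ of this group has signature $(0;2^{\ell+2},2^\varepsilon n)$. The $\ell$ cone points $c_j+c_j^{-1}$ vary freely, so a general curve (2) is general in the locus of $G$.

The $n$ reflections $x\mapsto\zeta/x$, where $\zeta^n=1$, are free, since their fixed points satisfy $x^n=\pm1$. If $n$ is even, they form two conjugacy classes, and part (1) of the Lemma applies. If $n$ is odd, each generates a self-normalising subgroup, and part (3) applies. ∎

The two families in Theorem 3 of [HPRR] are the following cases.

- For odd $g$, take $(n,\ell,\varepsilon)=(g+1,1,0)$. Then $G=C_2\times D_{g+1}$, and $c_1=i$ gives the Accola–Maclachlan curve $y^2=x^{2g+2}+1$.
- For even $g\ge4$, take $(n,\ell,\varepsilon)=(g/2,2,1)$. Then $G=D_g$, with rotation $(x,y)\mapsto(\nu^2x,\nu y)$ for $\nu=e^{2\pi i/g}$. Setting $c_1=-c_2=e^{\pi i/4}$ gives the Wiman curve $y^2=x(x^{2g}+1)$.

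Taking $n=2$ gives its Corollary 4 in every genus.

### (b) Dihedral groups

Put $m=g-1$, which is even. Let $D=\langle r,s\mid r^{2m},s^2,(sr)^2\rangle$ and $z=r^m$.

*Uniqueness.* A generating vector of five involutions contains two or four reflections, and its other entries equal $z$. With two reflections it would generate only $C_2^2$. So we may write it as $(sr^{e_1},\dots,sr^{e_4},z)$.

The first two braid moves send $(u,v)=(e_2-e_1,e_3-e_2)$ to $(u,v-u)$ and $(u+v,v)$. By Euclid's algorithm we can reach $v=0$. Then $r^u$ and $z$ generate $\langle r\rangle$, so $u$ is prime to $2m$. An automorphism of $D$ now gives the vector $(s,sr,sr,sz,z)$.

*Two branches.* The map $r\mapsto rz$, $s\mapsto s$ is an automorphism of $D$ of order two fixing $z$. Hence there is an extension $G=\langle D,c\rangle$ of order $8m$ with
$$c^2=z,\qquad cs=sc,\qquad crc^{-1}=rz.$$
The element $\rho=rc$ satisfies $\rho^2=r^2$ and $s\rho s=\rho^{-1}$. So $D'=\langle\rho,s\rangle$ is a second copy of $D$. Both have index two, so they are not conjugate.

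The involutions $sr,s,s\rho$ generate $G$, and their product $sr^2c$ has square $z$. They therefore define an action with signature $(0;2^3,4)$. Each of $D,D'$ contains exactly two of the three, so each has signature $(0;2^5)$. By uniqueness they have the same type, and part (1) of the Lemma applies.

The same conclusion holds for every action of $G$ with signature $(0;2^3,4)$. For $m=2$ there is only one type, by the lists in §4. For $m>2$, the other possible signatures of an index-two subgroup are $(0;2^2,4^2)$ and $(1;2)$. The first would force $|D/\langle r^{m/2}\rangle|\le2$, and the second would make $D/\langle z\rangle$ abelian. Both are impossible.

Finally, if $4\mid m$, then $\langle sr,cr^{m/2}\rangle\cong C_2^2$ is a complement to $\langle r\rangle$. This is the semidirect product of [HPRR]. ∎

### (c) and (d) Abelian groups

For abelian $G$, braid moves are transpositions. An automorphism $\alpha$ of $G$ that permutes the entries of the generating vector is therefore induced by a homeomorphism of $X$. So $H$ and $\alpha(H)$ have the same type, and part (1) of the Lemma applies whenever $\alpha(H)\neq H$. This is the idea used in [HPRR] for (d), and it proves (c) as well.

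**(c)** Let $G=C_2^2\times C_n$ and $m=(n-1)/2$. A vector with the stated signature has the form $(a,b,c_1,\dots,c_m,abc_0)$, where $a\ne b$ are involutions and each $c_i$ generates $C_n$. One exists: take $c_1=\dots=c_m$ and $c_0=c_1^{-m}$.

Let $\alpha$ swap $a,b$ and fix $C_n$. It moves $H=\langle a\rangle\times C_n$. The double cover $X/H\to X/G$ is branched at the second and last cone points, so $H$ has signature $(0;2^2,n^{2m+1})$. ∎

**(d)** A generalised Fermat curve carries $G=C_k^n$ with vector $(a_1,\dots,a_{n+1})$, where $a_1,\dots,a_n$ is a basis. These are the curves
$$\lambda_jx_1^k+x_2^k+x_{j+3}^k=0\qquad(0\le j\le n-2,\ \lambda_0=1)$$
with the diagonal action, for distinct non-zero $\lambda_j$ [GHL].

Let $\alpha$ swap $a_1,a_n$ and fix the other entries. It moves $H=\langle a_1,\dots,a_{n-1}\rangle$. The cyclic cover $X/H\to X/G$ has degree $k$ and is branched only at the last two cone points, where it is totally ramified. So $H$ has signature $(0;k^{k(n-1)})$. ∎

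## 4. Proof of Theorem B

Like [HPRR], we start from the classical lists of automorphism groups, recalled below. Points and $\mathcal M_g$ are normal. So is the hyperelliptic locus, because $\iota$ is unique.

For the other full types $H$, we record the sizes of the conjugacy classes of subgroups of that type in $G=\operatorname{Aut}X$. The Lemma tells us how to read each entry.

- A sum means several branches.
- The entry $1$ means a normal point.
- A star marks a single class with $N=H\neq G$. This is a non-normal point with one branch.
- A dagger marks a single class for which $\dim Z=1$, $[N:H]=2$, and $H$ contains some $K\lhd G$ with $G/K$ dihedral or $S_4$. This is a normal point.

To justify the dagger, note that $N/H$ acts on the line $V^H$ by $t\mapsto-t$, so only $t^2$ must be extended. All representations of $G/K$ are real. Hence the summand $V^K$ of $V$ has a non-degenerate $G$-invariant quadratic form. This form remains non-degenerate on the $H$-fixed part, so it restricts to a non-zero multiple of $t^2$.

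### 4.1 Hyperelliptic loci

We count in the rotation group $\bar G=G/\langle\iota\rangle$ of $W$. The type of a group $H\ni\iota$ is determined by $\bar H$ and by which of its short orbits lie in $W$, since the remaining orbits move in a connected family. We give $\bar H$ one prime for each non-free involution.

By [Bo] and [MSSV], the remaining positive-dimensional full types are the rows of the tables below. The zero-dimensional ones have as $W$ the vertices of:

- the hexagon ($x^6-1$, $\bar G=D_6$) or octahedron ($x^5-x$, $\bar G=S_4$);
- the hexagonal bipyramid ($x^7-x$, $D_6$), octagon ($x^8-1$, $D_8$) or cube ($x^8+14x^4+1$, $S_4$);
- a pyramid, with $\bar G=C_5$ or $C_7$.

The columns give $\bar G$. We omit the groups of order at most two and the pyramids, for which every count is $0$ or $1$. The entries are read off from the rotation axes.

**Genus two.**

| $H$ | $\bar H$ | $D_2'$ | $D_3$ | hexagon | octahedron |
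|---|---|---|---|---|---|
| $C_2^2$ | $C_2$ | 1+1 | $3^*$ | 1+3 | (6) |
| $D_4$ | $D_2'$ | 1 | | $3^*$ | $3^\dagger$ |
| $D_6$ | $D_3$ | | 1 | 1 | $4^*$ |

**Genus three.**

| $H$ | $\bar H$ | $D_2$ | $D_2''$ | $D_3$ | $D_4$ | bipyramid | octagon | cube |
|---|---|---|---|---|---|---|---|---|
| $C_2^2$ | $C_2$ | 1+1+1 | 1 | $3^*$ | 1+2+2 | (3) | 1+4 | 3+6 |
| $C_4$ | $C_2'$ | | 1+1 | | | 1+3 | (4) | |
| $C_2^3$ | $D_2$ | 1 | | | 1+1 | | (2) | 1+3 |
| $C_2\times C_4$ | $D_2''$ | | 1 | | | $3^*$ | $2^\dagger$ | |
| $D_6$ | $D_3$ | | | 1 | | 1 | | $4^*$ |
| $C_2\times D_4$ | $D_4$ | | | | 1 | | 1 | $3^*$ |

For the daggers take $K=\langle\iota\rangle$. The four entries in parentheses are non-normal points because $\mathcal N(Z)$ is closed: they lie on $Z(D_4)$, $Z_h(D_6)$, $Z_h(C_2\times C_4)$ and $Z_h(C_2\times D_4)$, respectively. This proves the first nine rows of Theorem B.

### 4.2 Plane quartics

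By [LRRS, Theorem 3.1 and Figure 1], the non-trivial groups are as follows, each with a single locus.

| Dimension | Groups |
|---|---|
| 4 | $C_2$ |
| 3 | $C_2^2$ |
| 2 | $C_3,\ S_3,\ D_4$ |
| 1 | $C_6,\ G_{16},\ S_4$ |
| 0 | $C_9$, $G_{48}$, $G_{96}=C_4^2\rtimes S_3$ (Fermat), $G_{168}=GL_3(\mathbb F_2)$ (Klein) |

The specialisations are generated by
$$C_2\to C_2^2\to D_4\to G_{16}\to G_{48},G_{96};\qquad C_2\to S_3\to S_4\to G_{96},G_{168};$$
$$D_4\to S_4;\qquad C_2,C_3\to C_6\to G_{48};\qquad C_3\to C_9.$$

*On a quartic, any subgroup $H$ isomorphic to $C_2$, $C_2^2$, $S_3$, $D_4$ or $S_4$ is full, and so has the listed type.*

Indeed, an involution of the plane fixes a line, so it has fixed points on $X$. As $X$ is not hyperelliptic, the involution is *bielliptic*: its quotient has genus one. Its eigenvalues on $H^0(K_X)$ are thus $1,-1,-1$. So $H$ acts there faithfully with determinant one, that is, by its rotation representation. Since $V^*=\operatorname{Sym}^2H^0(K_X)$, we get $\dim V^H=4,3,2,2,1$, respectively. Every listed group properly containing $H$ has a locus of smaller dimension, which proves the claim.

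The counts we need are these.

| $H$ | Classes in larger groups |
|---|---|
| $C_2$ | 1+1+1 in $C_2^2$; $3^*$ in $S_3$; 1 in $C_6$ |
| $C_2^2$ | 1+1 in $D_4$ |
| $D_4$ | 1+1+1 in $G_{16}$; $3^*$ in $S_4$; $21^*$ in $G_{168}$ |
| $S_3$ | $4^*$ in $S_4$; $16^*$ in $G_{96}$; $28^*$ in $G_{168}$ |
| $S_4$ | $4^*$ in $G_{96}$; 7+7 in $G_{168}$ |
| $G_{16}$ | 1 in $G_{48}$; $3^\dagger$ in $G_{96}$ |
| $C_3$ | 1 in $C_6$; 1 in $C_9$; 4 in $G_{48}$ |
| $C_6$ | 4 in $G_{48}$ |

Each omitted case is a specialisation of a sum in the same row, so it already lies in $\mathcal B(Z)$. The less immediate entries are checked as follows.

- $G_{16}$ is generated by the three Pauli matrices, and each pair generates a $D_4$. It is the normal Sylow 2-subgroup of $G_{48}$.
- The starred $D_4$'s are Sylow subgroups. The $S_3$'s are the normalisers of the Sylow 3-subgroups.
- The $S_4$'s in $G_{168}$ are the stabilisers of the points and lines of the Fano plane.
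- Let $K\lhd G_{96}$ be the group of sign changes, so that $G_{96}/K\cong S_4$. The normal four-group of a subgroup $S_4$ consists of squares, hence equals $K$. These subgroups therefore correspond to the four $S_3$'s in $G_{96}/K$.
- The involutions in each of the three Sylow 2-subgroups of $G_{96}$ generate a single $G_{16}$, which contains $K$.

It remains to show that $Z(C_3)$ and $Z(C_6)$ are normal at the curve $F=z^4+x^3y+y^4=0$. Its group $G=G_{48}$ acts linearly on $x,y$. It is generated by the scalar $i$, by $\tau:x\mapsto e^{2\pi i/3}x$, and by a normal quaternion group $Q_8$. We have $G/\{\pm1\}=C_2\times A_4$. Both $C_3=\langle\tau\rangle$ and $C_6=\langle-1,\tau\rangle$ have normaliser $N=\langle i,\tau\rangle$.

The space $V$ is the degree four part of $\mathbb C[x,y,z]/(\partial F)$. Let $U_1,U_2$ be its summands of degree one and two in $z$; they have dimensions two and three. One finds
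$$V^\tau=\{a\,z^2y^2+b\,zy^3\},\qquad \mathbb C[V^\tau]^N=\mathbb C[a^2,ab^2,b^4].$$

The centre of $Q_8$ acts as $-1$ on $U_1$, so $U_1$ is irreducible under $Q_8$. Thus both $\operatorname{Sym}^2U_1$ and $U_2$ are the three-dimensional irreducible representation of $C_2\times A_4$ on which $i$ acts as $-1$. Identify them. This representation is real, so it has a non-degenerate invariant symmetric form $q$, which is non-zero on its $\tau$-fixed line.

For $(u,w)\in U_1\oplus U_2$, the invariants $q(w,w)$, $q(w,u^2)$ and $q(u^2,u^2)$ therefore restrict to non-zero multiples of $a^2$, $ab^2$ and $b^4$. Part (2) of the Lemma gives normality for $C_3$. Setting $b=0$ gives it for $C_6$.

### 4.3 Hyperelliptic limits of quartics

Let $X$ be hyperelliptic of genus three, with a subgroup $H$ of one of the eight types just considered. The types $C_3$ and $C_6$ cannot occur. Their element of order three has five fixed points, whereas on $X$ it could have at most four. The other types are generated by bielliptic involutions. So every subgroup of the type of $H$ lies in the group $G^+$ generated by all bielliptic involutions of $X$.

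Each free involution of $(\mathbb P^1,W)$ has exactly one bielliptic lift, and all bielliptic involutions arise this way. In suitable coordinates the lift is $(x,y)\mapsto(-x,y)$. It fixes $dx^2/y$, which spans the $(-1)$-eigenspace of $\iota$ on $V^*$. Hence $V^{G^+}\not\subset V^\iota$. So $\iota\notin G^+$, and the action of $G^+$ deforms to quartics.

By §4.1, the free involutions generate $C_2$, $D_2$, $D_3$, $D_4$ or $S_4$. Thus $G^+$ is full, by §4.2. If $H=G^+$, then $H$ is the only subgroup of its type and $X$ is a normal point. Otherwise $X\in Z(G^+)$, which is contained in the set listed as $\mathcal N(Z)$. Finally, two subgroups that are not conjugate in $\operatorname{Aut}X$ are not conjugate in $G^+$. In that case $Z(G^+)$ is contained in the set listed as $\mathcal B(Z)$. This completes the proof of Theorem B. ∎

## 5. Why Theorem A(b) needs the congruence

Let $g\equiv3\pmod4$, and let a group $C_{2(g-1)}\rtimes C_2^2$ act with signature $(0;2^3,4)$. Suppose the general curve $X$ of its locus is a non-normal point of the dihedral locus. Subgroups of index two are normal, so by the Lemma there are two dihedral subgroups with signature $(0;2^5)$.

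Both contain the odd part of $C_{2(g-1)}$, which acts freely. Dividing by it gives a curve of genus three on which $C_4\rtimes C_2^2$ acts with signature $(0;2^3,4)$, with two subgroups $D_4$ of signature $(0;2^5)$.

This full group is not $G_{16}$, in which every subgroup of order four contains the central involution. So it is the hyperelliptic $C_2\times D_4$. But there $G^+$ is the only such $D_4$, by §4.3. This is a contradiction.

## References

- [Be] L. Beshaj, *Singular locus on the space of genus 2 curves with decomposable Jacobians*, Albanian J. Math. 4 (2010), 147–160.
- [Bo] O. Bolza, *On binary sextics with linear transformations into themselves*, Amer. J. Math. 10 (1887), 47–70.
- [Ci] F. J. Cirre, *On a subvariety of the moduli space*, Rev. Mat. Iberoam. 20 (2004), 953–960.
- [DR] J. M. Douglass and G. Röhrle, *Invariants of reflection groups, arrangements, and normality of decomposition classes in Lie algebras*, arXiv:1007.1350.
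- [GH] G. González-Diez and W. J. Harvey, *Moduli of Riemann surfaces with symmetry*, in: Discrete Groups and Geometry, London Math. Soc. Lecture Note Ser. 173 (1992), 75–93.
- [GHL] G. González-Diez, R. A. Hidalgo and M. Leyton, *Generalized Fermat curves*, J. Algebra 321 (2009), 1643–1660.
- [HPRR] R. A. Hidalgo, J. Paulhus, S. Reyes-Carocca and A. M. Rojas, *On non-normal subvarieties of the moduli space of Riemann surfaces*, arXiv:2306.01673.
- [LRRS] R. Lercier, C. Ritzenthaler, F. Rovetta and J. Sijsling, *Parametrizing the moduli space of curves and applications to smooth plane quartics over finite fields*, arXiv:1403.0562.
- [MSSV] K. Magaard, T. Shaska, S. Shpectorov and H. Völklein, *The locus of curves with prescribed automorphism group*, arXiv:math/0205314.
- [Si] D. Singerman, *Finitely maximal Fuchsian groups*, J. London Math. Soc. (2) 6 (1972), 29–38.
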